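# Reflected and perturbed fractional SDEs at the Catellier–Gubinelli threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat and Mądry proved well-posedness of fractional SDEs with $C^\alpha$ drift, reflected in a box or perturbed by their running extrema, when $\alpha>\max(1-\frac1{2H},2-\frac1H)$. We remove the restriction $\alpha>2-\frac1H$. We also replace boxes by arbitrary convex polyhedra and bounded $C^2$ domains, for every $H\in(0,1)$, and by all domains satisfying Saisho's conditions when $H\le\frac12$. For Hölder drifts we need no time regularity, and the threshold is sharp.

## 1. Results

Let $W$ be a $d$-dimensional fractional Brownian motion (fBm) on $[0,1]$ with Hurst index $H$, and let $C^\alpha=B^\alpha_{\infty,\infty}(\mathbb R^d)$. We study the reflected equation
$$X_t=x+\int_0^tf_r(X_r)\,dr+W_t+K_t\in\bar D,\tag{R}$$
where $K$ is the reflection term, and the perturbed equation
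$$X^i_t=x^i+\int_0^tf^i_r(X_r)\,dr+W^i_t+a^i_+\max_{r\le t}X^i_r+a^i_-\min_{r\le t}X^i_r.\tag{P}$$
As in [GM], we assume $a^i_\pm<1$ and $|a^i_+a^i_-|<(1-a^i_+)(1-a^i_-)$.

We call an equation *well posed* if, for almost every path of $W$, it has exactly one solution, and this solution is adapted to $W$. This is path-by-path uniqueness together with strong existence.

### Previous results

Without reflection or perturbation, Catellier and Gubinelli [CG] proved well-posedness for $\alpha>1-\frac1{2H}$. Galeati and Gerencsér [GG] extended this to $f\in L^q_tC^\alpha_x$ with $q\in(1,2]$ and $\alpha>1-\frac1{q'H}$, where $q'$ is the conjugate exponent. Counterexamples below these thresholds are given in [GG] and by Hess-Childs and Rowan [HCR].

For (P), and for (R) in a box, the best result we know is that of Gassiat and Mądry [GM]. It requires
$$\alpha>\max\Big(1-\frac1{2H},\,2-\frac1H\Big).\tag{1.1}$$
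For $H>\frac12$ it also requires Hölder continuity in time of order greater than $H-\frac12$. In that regime (1.1) asks for twice the exponent of [CG], and the authors state that they do not believe it to be optimal.

Condition (1.1) appears again in recent work on smooth confining forces [DHL]. For Brownian noise and smooth domains, bounded measurable drifts are treated in [YZ].

### New results

**Theorem 1.** Let $H\in(0,1)$, $q\in(1,2]$, $\max(0,1-\frac1{q'H})<\alpha<1$ and $f\in L^q_tC^\alpha_x$. Consider one of the following equations:

- **(a)** (R) with normal reflection in a convex polyhedron with nonempty interior, possibly unbounded;
- **(b)** (R) in the orthant with oblique reflection $K=(\mathrm{Id}-Q)k$, where $k^i$ is nondecreasing and increases only when $X^i=0$, and $(|Q_{ij}|)$ has spectral radius less than $1$;
- **(c)** (R) with normal reflection in a bounded connected $C^2$ domain, with $H>\frac12$;
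- **(d)** (P).

Then the equation is well posed, with a null set independent of $x$. Solutions with data $(x,f)$ and $(\tilde x,\tilde f)$ satisfy, for every $m<\infty$,
$$\big\|\sup_t|X_t-\tilde X_t|\big\|_{L^m}\le C\big(|x-\tilde x|+\|f-\tilde f\|_{L^1_tL^\infty_x}\big).\tag{1.2}$$
The constant depends on the drifts only through their $L^q_tC^\alpha_x$ norms. In case (d), the last norm in (1.2) may be replaced by that of $L^q_tC^{\alpha-1}_x$.

For $y\in\partial D$, let $\mathcal N_{y,r}$ be the set of unit vectors $\nu$ with $B(y-r\nu,r)\cap D=\emptyset$. Let $\mathcal N_y=\bigcup_{r>0}\mathcal N_{y,r}$ be the set of inward normals. Saisho's conditions [Sa] require constants $r_0,\delta_0,c_0>0$ such that, for every $y\in\partial D$:

- **(A)** $\mathcal N_y=\mathcal N_{y,r_0}\ne\emptyset$;
- **(B)** some unit vector $l_y$ satisfies $l_y\cdot\nu\ge c_0$ for all $\nu\in\mathcal N_{y'}$, $y'\in\partial D\cap B(y,\delta_0)$.

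They hold for bounded convex domains, convex polyhedra and bounded $C^2$ domains.

**Theorem 2.** Assume (A), (B), (1.1) and $f\in L^\infty_tC^\alpha_x$. Then (R) with normal reflection is well posed for every $x\in\bar D$.

For distributional $f$, solutions are understood as in [GM]. The definition is recalled in Section 6.

**Corollary 3.** Let $H\in(0,1)$, $\alpha>1-\frac1{2H}$ and $f\in L^\infty_tC^\alpha_x$. Then (P) is well posed, and so is (R) with normal reflection in every convex polyhedron and every bounded $C^2$ domain.

For (R), use Theorem 1 with $q=2$ if $H>\frac12$, and Theorem 2 otherwise. For (P), use Theorem 1 if $H\ge\frac12$; the case $H<\frac12$ is in [GM].

**Proposition 4 (sharpness).**

1. Path-by-path uniqueness for (R) can fail for $f\in L^q_tC^\alpha_x$ if $0<\alpha<1-\frac1{q'H}$. For $d\ge2$, it can fail for $f\in L^\infty_tC^\alpha_x$ if $0<\alpha<1-\frac1{2H}$.
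2. If $0<\alpha<2-\frac1H$, the $C^{\alpha-1}$ stability estimate of [GM] is false for (R) in a half-plane, even for smooth autonomous drifts bounded in $C^\alpha$.

So $2-\frac1H$ is a real obstruction to the estimates of [GM], but not to well-posedness. We do not claim that the uniqueness threshold is sharp for autonomous drifts. Whether (1.1) can be improved in all Saisho domains when $H>\frac12$ is left open.

**Method.** For reflection we do not estimate $\int\nabla f(X)\,dr$. We estimate $\int\nabla f(X)J\,dr$, where $J$ is the Jacobian of the penalized equation, by a conditional Bismut formula (see [F] for such formulas for fBm). For (P), we replace this exact formula by an induction over the two constraints. Theorem 2 needs no Lipschitz property of the Skorokhod map: it uses the sparsity of the times at which $X$ is near the boundary.

## 2. Two probabilistic lemmas

Write $u_{s,t}=u_t-u_s$, and $u_I$ for the increment over an interval $I$. Let $[u]_{p,I}$ be the $p$-variation seminorm and set $\|u\|_{p,I}=\|u\|_{\infty,I}+[u]_{p,I}$. We omit $I$ when it is clear.

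We use the representation
$$W_t=c_H\int_{-\infty}^t\big((t-r)^{H-1/2}-(-r)_+^{H-1/2}\big)\,dB_r,$$
with $B$ a two-sided Brownian motion. Let $E_s$ denote conditional expectation given its past $\mathcal F_s$. The process $(W_r-E_sW_r)_{r\ge s}$ is independent of $\mathcal F_s$ and is $H$-self-similar in $r-s$.

**Lemma 5.** Let $v$ have bounded variation on $[s,t]$ and put $h_r=\int_s^rv$. There is a function $\chi$, linear and non-anticipating in $v$, with
$$c_H\int_s^r(r-u)^{H-1/2}\chi_u\,du=h_r,\qquad\|\chi\|_{L^2[s,t]}\le C(t-s)^{1-H}\|v\|_{2,[s,t]}.$$
Suppose moreover that $v$ is adapted, with $\|v\|_1$ bounded, and set $h=0$ before $s$. Let $F$ be a bounded $C^1$ function of $W|_{[0,t]}$ with bounded derivative. Then, for any bounded $\mathcal F_s$-measurable $\bar F$,
$$|E_s\partial_hF|\le C(t-s)^{1-H}\big(E_s|F-\bar F|^2\big)^{1/2}\big(E_s\|v\|_{2,[s,t]}^2\big)^{1/2}.\tag{2.1}$$

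*Proof.* For $H\le\frac12$, take a multiple of the fractional integral of $v$ of order $\frac12-H$. The bound is immediate.

For $H>\frac12$, extend $v$ by zero before $s$ and take a multiple of the Marchaud derivative
$$\int_0^\infty(v_r-v_{r-l})\,l^{-H-1/2}\,dl.$$
Grouping the values of $r$ modulo $l$ gives
$$\int_s^t|v_r-v_{r-l}|^2dr\le C\min(l,t-s)\|v\|_2^2.$$
Minkowski's inequality now gives the bound, since $\frac12<H<1$.

Finally, $\partial_hF$ is the Malliavin derivative of $F$ paired with $\chi1_{[s,t]}$. Hence $E_s\partial_hF=E_s[(F-\bar F)\int_s^t\chi\cdot dB]$, and Cauchy–Schwarz gives (2.1). ∎

A *clock* is a function $\omega(s,t)$ obtained by integrating an integrable function $\ge1$ over $[s,t]$. The next lemma is a special case of Lê's stochastic sewing argument [L].

**Lemma 6.** Let $\gamma\in(\frac12,1)$, $p_0>1/\gamma$, and $m_0\ge2$ with $\gamma-1/m_0>1/p_0$. Let $R$ be adapted on $I$, with a deterministic Lipschitz constant. If $m\ge m_0$ and $\|E_sR_{s,t}\|_{L^m}\le\Theta\,\omega(s,t)^\gamma$ for $s<t$ in $I$, then
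$$\big\|[R]_{p_0,I}\big\|_{L^m}\le C\sqrt m\,\Theta\,\omega(I)^\gamma,$$
with $C$ independent of $m$ and of the Lipschitz constant.

*Proof.* Martingale differences satisfy $\|\sum d_i\|_{L^m}^2\le Cm\sum\|d_i\|_{L^m}^2$ [R].

Divide $[s,t]$ into $2^j$ intervals $[t_i,t_{i+1}]$ of equal clock length, with clock midpoints $u_i$. Put $S_j=\sum_iE_{t_i}R_{t_i,t_{i+1}}$. Then
$$S_{j+1}-S_j=\sum_i(E_{u_i}-E_{t_i})R_{u_i,t_{i+1}}$$
has $L^m$ norm at most $C\sqrt m\,\Theta\,2^{j(1/2-\gamma)}\omega(s,t)^\gamma$. The same martingale inequality and the Lipschitz bound show that $S_j\to R_{s,t}$.

Thus $\|R_{s,t}\|_{L^m}\le C\sqrt m\,\Theta\,\omega(s,t)^\gamma$. Apply Kolmogorov's criterion in the clock $\omega$, with Hölder exponent $1/p_0$. Its constant is uniform for $m\ge m_0$. ∎

## 3. Penalization

In Sections 3–5 we assume the hypotheses of Theorem 1. Put
$$\varepsilon=\frac1{q'}-H(1-\alpha)>0,\qquad\gamma=\frac1q+\varepsilon=1-H(1-\alpha)\in(\tfrac12,1).$$
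Fix $1/\gamma<p_0<p<2$, with also $p_0>1/H$ in case (c).

Let $g$ be smooth, bounded and nondecreasing, with bounded derivatives, zero on $(-\infty,0]$ and positive elsewhere. It acts on vectors coordinatewise. We define a state $z$ and a field $b$.

- **(a)** Write $D=\bigcap_\sigma\{\nu_\sigma\cdot x>c_\sigma\}$ with $|\nu_\sigma|=1$. Take $z=X$ and $b(x)=\sum_\sigma g(c_\sigma-\nu_\sigma\cdot x)\nu_\sigma$.
- **(b)** Take $z=X$ and $b(x)=(\mathrm{Id}-Q)g(-x)$.
- **(c)** Let $\ell\in C^2$ be a truncated signed distance, constant outside a compact set, with $D=\{\ell>0\}$ and $|\nabla\ell|=1$ on $\{|\ell|\le c_*\}$. Take $z=X$ and $b=g(-\ell)\nabla\ell$.
- **(d)** Take $z=(\xi,M^+,M^-)$, with $X=\xi+a_+M^++a_-M^-$ coordinatewise, and $b=(0,\,g(X-M^+),\,-g(M^--X))$.

Write $X=\pi z$. Set $\iota u=u$ in (a)–(c), and $\iota u=(u,0,0)$ in (d). A state is *admissible* if $X\in\bar D$, respectively if $M^-\le X\le M^+$. In (d) the initial state is $\xi=x$, $M^\pm=x/(1-a_+-a_-)$. The denominator is positive by assumption.

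Let $\Gamma^n_s(z,u)$ be the solution of
$$z_t=z+\iota u_{s,t}+n\int_s^tb(z_r)\,dr.$$
For admissible $z$, let $\Gamma_s(z,u)$ be the solution of the exact reflected or perturbed problem with input $u$. The linearized penalized equation is
$$y_t=v_t+n\int_s^t\nabla b(z_r)y_r\,dr.\tag{3.1}$$

**Lemma 7.** In cases (a), (b), (d), uniformly in $n$ and in the path $z$,
$$\|y\|_\infty\le C\|v\|_\infty,\qquad\|y\|_1\le C\|v\|_1,\qquad\|y\|_p\le C\|v\|_{p_0}.\tag{3.2}$$
In case (c) there is $c_D>0$ such that the last bound holds along $\Gamma^n_s(x,u)$ on $I=[s,t]$ whenever $\ell(x)\ge-c_D$ and $[u]_{p_0,I}\le c_D$. It also holds whenever $|I|\le1/n$.

*Proof.* For any linear map, the first two bounds imply the third. Indeed, let $\|v\|_{p_0}\le1$. Interpolate $v$ linearly between the successive times at which it has moved by $2^{-j}$. The resulting paths satisfy $\|v-v^j\|_\infty\le C2^{-j}$ and $\|v^j\|_1\le C2^{j(p_0-1)}$. Since $[y]_p\le2\|y\|_\infty^{1-1/p}[y]_1^{1/p}$, the image of $v^{j+1}-v^j$ has $p$-variation at most $C2^{-j(1-p_0/p)}$, which is summable.

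*Case (a).* We prove a continuous-time version of a length bound for relaxed projections; compare [GT]. For a finite set $\mathcal N$ of unit vectors and any rates $\lambda^\nu_t\ge0$, we claim that
$$\dot y=-\sum_{\nu\in\mathcal N}\lambda^\nu(\nu\cdot y)\nu\quad\Longrightarrow\quad[y]_1\le C_{\mathcal N}\max_{\nu\in\mathcal N}|\nu\cdot y_s|.$$

Argue by induction on $\#\mathcal N$, the empty set being trivial. Let $C'\ge1$ bound the constants of all proper subsets. We may assume that $y$ lies in the span of $\mathcal N$, where $\max_\nu|\nu\cdot y|\ge2c|y|$ for some $c\in(0,\frac12]$. Normalize $|y_s|=1$.

For $\theta_j=c(4C')^{-j}$, $0\le j\le\#\mathcal N$, the intervals $(\theta_j/(2C'),2\theta_j)$ are disjoint. Choose $\theta=\theta_j$ whose interval contains none of the numbers $|\nu\cdot y_s|$. Then $\mathcal N'=\{\nu:|\nu\cdot y_s|\le\theta/(2C')\}$ is a proper subset.

Until the length of $y$ reaches $\theta$, we have $|\nu\cdot y|\ge\theta$ for $\nu\notin\mathcal N'$. The energy identity therefore gives
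$$\sum_{\nu\notin\mathcal N'}\int_s^t\lambda^\nu|\nu\cdot y|\,dr\le\frac{1-|y_t|^2}{2\theta}.$$
Treat these terms as a forcing for the system $\mathcal N'$. By Duhamel's formula,
$$[y]_{1,[s,t]}\le\frac\theta2+(1+C')\frac{1-|y_t|^2}{2\theta}.$$
So, if the length reaches $\theta$, then $|y|$ has decreased by a fixed factor. Restarting and summing a geometric series proves the claim.

The propagator $U_{r\to t}$ thus has uniformly bounded variation in $t$. By transposition and time reversal, the same holds in $r$. The first two bounds follow from
$$y_t=v_t-\int_s^t(\partial_rU_{r\to t})v_r\,dr=U_{s\to t}v_s+\int_s^tU_{r\to t}\,dv_r.$$

*Cases (b), (d).* The scalar equation $\dot\mu=\lambda(\zeta-\mu)$, with $\lambda\ge0$ and $\mu_s=0$, satisfies
$$\|\mu\|_\infty\le\|\zeta\|_\infty,\qquad[\mu]_1\le|\zeta_s|+[\zeta]_1.\tag{3.3}$$
The second bound follows from $d|\zeta-\mu|\le|d\zeta|-|d\mu|$.

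In both cases $y$ is a fixed linear function of $(v,\mu)$, where $\mu_s=0$ and $\dot\mu^i=\lambda^i(Lv+Q\mu-\mu)^i$ for a fixed matrix $L$. In (d), $Q$ consists of $2\times2$ blocks with zero diagonal and off-diagonal moduli $|a_-|/(1-a_+)$ and $|a_+|/(1-a_-)$. In both cases $(\mathrm{Id}-|Q|)^{-1}$ exists and has nonnegative entries, so (3.3) gives (3.2).

*Case (c).* For $|I|\le1/n$, use Gronwall's lemma. Otherwise let $X=\Gamma^n_s(x,u)$ and $k=n\int_s^\cdot g(-\ell(X))\,dr$. While $\ell(X)\ge-c_*$, the chain rule gives
$$\ell(X)=k-\zeta,\qquad\zeta=-\ell(x)-\int_s^\cdot\nabla\ell(X)\cdot du.$$
Hence $\dot k=ng(\zeta-k)$ and $k\le\sup\zeta_+$. Young's estimate gives $[\zeta]_{p_0}\le C[u]_{p_0}(1+[u]_{p_0}+k_t)$. For small $c_D$ we obtain
$$k_t\le C\big(\ell(x)_-+[u]_{p_0,I}\big),\qquad[\zeta]_{p_0,I}\le C[u]_{p_0,I}.\tag{3.4}$$
In particular $-\ell(X)\le Cc_D<c_*$, so these estimates hold on all of $I$.

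Put $\nu=\nabla\ell(X)$, so that $[\nu]_{p_0}\le Cc_D$. Equation (3.1) reads
$$y=w-\int\nu\,d\mu,\qquad w=v+\int\nabla^2\ell(X)y\,dk,\qquad\dot\mu=\lambda\,\nu\cdot y,$$
where $\lambda\ge0$, and $|\nu|=1$ wherever $\lambda\ne0$. Therefore
$$\nu\cdot y=\zeta'-\mu,\qquad\zeta'=\nu_s\cdot v_s+\int y\cdot d\nu+\int\nu\cdot dw.$$
By (3.3) and interpolation, $\|\mu\|_p\le C\|\zeta'\|_{p_0}$. Young's estimate now gives $\|y\|_p\le C\|v\|_{p_0}+Cc_D\|y\|_p$, and the last term can be absorbed. ∎

Integrating (3.2) along a segment of inputs gives Lipschitz bounds for $\Gamma^n_s$, uniform in $n$.

**Lemma 8.**

1. In case (c), for each $\eta\in(0,c_D]$ there is $\eta'>0$ with the following property. If $\ell(x)\ge-\eta/2$ and $[u]_{p_0,I}\le\eta'$ whenever $|I|\le1/n$, then $\ell(\Gamma^n_s(x,u))\ge-\eta$ at all times.
2. Let $z$ be admissible and $u$ continuous, with finite $p_0$-variation in case (c). If the $u^n$ are continuous and $[u^n-u]_{p_0}\to0$, then $\Gamma^n_s(z,u^n)\to\Gamma_s(z,u)$ uniformly.

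*Proof.* (1) A crossing from $-\eta/2$ to $-\eta$ lasting a time $l$ would give, by (3.4),
$$\eta/2\le C\eta'(nl+1)-nl\,g(\eta/2).$$
This is impossible for small $\eta'$.

(2) In case (c), part (1) shows that $\ell(X^n)_-\to0$ uniformly. By (3.4), the sequence $(X^n,k^n)$ is relatively compact. Every limit solves the Skorokhod problem, whose solution is unique [Sa].

In the other cases, the Lipschitz bound lets us take $u^n=u$.

In (a), $\Gamma_s$ is continuous [T], so we may also take $u\in C^1$. Here $b=-\nabla\psi$, with $\psi\ge0$ convex and vanishing exactly on $\bar D$. Multiplying the equation by $\dot X^n$ gives
$$\tfrac12\int_s^t|\dot X^n|^2+n\psi(X^n_t)\le\tfrac12\int_s^t|\dot u|^2.$$
Convexity gives $\int(w-X^n)\cdot(\dot X^n-\dot u)\ge0$ for every continuous $\bar D$-valued $w$. Every weak $H^1$ limit is therefore $\bar D$-valued and satisfies this inequality. These properties characterize $\Gamma_s(z,u)$.

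In (b) and (d), Skorokhod's lemma puts the exact problem in the form
$$k^i_t=\sup_{s\le r\le t}(\zeta^i_r)_+,\qquad\zeta=w+Qk,$$
with $w$ affine in $u$ and $w_s\le0$; see [HaR, CPY]. In (d), $k^\pm=\pm M^\pm_{s,\cdot}$. Penalization replaces the running supremum by the solution of $\dot k^i=ng(c_i(\zeta^i-k^i))$, with constants $c_i>0$.

These scalar maps are $1$-Lipschitz in the supremum norm, by (3.3). For fixed $\zeta$ they converge uniformly to the running supremum: $k^i$ is nondecreasing, is at most the running supremum, and $(\zeta^i-k^i)_+\to0$ by the crossing argument of (1). Since $|Q|$ has spectral radius below $1$, the fixed points converge. ∎

## 4. Uniform bounds on the Jacobian

Fix $\beta\in L^q[0,1]$ with $\beta\ge1$, and set
$$\omega(s,t)=\int_s^t\beta_r^q\,dr,\qquad\rho(s,t)=\omega(s,t)^{1/q}(t-s)^\varepsilon.$$
Then $(t-s)^\gamma\le\rho\le\omega^\gamma$, and Hölder's inequality gives
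$$\int_s^t\beta_r(r-s)^{\gamma-1}dr\le C\rho(s,t).\tag{4.1}$$

Call a field $F$ *regular* if $\|F_t\|_{C^\alpha}\le\beta_t$, and $F$ and each of its space derivatives are bounded on $[0,1]\times\mathbb R^d$. For regular $f$, let $z_t=\Phi^n_{s_0\to t}(z)$ solve
$$z_t=z+\iota\Big(\int_{s_0}^tf_r(X_r)\,dr+W_{s_0,t}\Big)+n\int_{s_0}^tb(z_r)\,dr,\qquad X=\pi z.\tag{4.2}$$
For $s_0\le s\le t$, let $J_{s\to t}$ be the propagator of its linearization.

**Proposition 9.** For every $m<\infty$,
$$\big\|\sup_{t\ge s}|J_{s\to t}|\big\|_{L^m}\le C.$$
The constant is independent of $n,s_0,s,z$ and of the regular field $f$, and depends on $\beta$ only through $\|\beta\|_{L^q}$. In case (c) we assume that $\ell(z)\ge-c_D/2$ and that $n$ is large.

For fixed $n$ and $f$, the linearized equation has bounded coefficients. This justifies the absorptions below.

### 4.1 Integration by parts

Fix $s<t$. Let $\bar X$ be obtained by solving (4.2) on $[s,t]$ from $z_s$, with $W$ replaced by $\bar W=E_sW$. It is $\mathcal F_s$-measurable. Put $e=\|X-\bar X\|_{\infty,[s,t]}$ and $N=\|W-\bar W\|_{\infty,[s,t]}$.

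In cases (a), (b), (d), Lemma 7 gives $e\le CN+Ce^\alpha\int_s^t\beta$. Since $\frac1{q'(1-\alpha)}>H$,
$$e\le CN+C\Big(\int_s^t\beta\Big)^{1/(1-\alpha)}\le C\big(N+(t-s)^H\big).\tag{4.3}$$
Apply (2.1) to $F_t(X_t)$, with $\bar F=F_t(\bar X_t)$. For regular $F$ we get
$$\big|E_s[\nabla F_t(X_t)\,\partial_hX_t]\big|\le C\beta_t(t-s)^\gamma\big(E_s\|\dot h\|_{2,[s,t]}^2\big)^{1/2}.\tag{4.4}$$

### 4.2 Cases (a) and (b)

Let $J$ be a column of a propagator started before the interval $I$, and put $R=\int_{\min I}^\cdot\nabla f_r(X_r)J_r\,dr$. For $s\in I$, choose $h=\int_s^\cdot J_r\,dr$. Then
$$\partial_hX_r=(r-s)J_r,\tag{4.5}$$
because both sides vanish at $s$ and solve the linearized equation with forcing $J$.

By (4.4) and (4.1), for $s<t$ in $I$,
$$|E_sR_{s,t}|\le C\rho(s,t)\big(E_s\|J\|_{p,I}^2\big)^{1/2}.$$
Now $J$ solves (3.1) with $v=J_{\min I}+R$. Lemmas 6 and 7 give, for $m\ge m_0$,
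$$\big\|\|J\|_{p,I}\big\|_{L^m}\le C\|J_{\min I}\|_{L^m}+C\sqrt m\,\omega(I)^\gamma\big\|\|J\|_{p,I}\big\|_{L^m}.$$
Absorb the last term when $\omega(I)$ is small, and iterate over a bounded number of intervals.

### 4.3 Case (c)

Here Lemma 7 holds only with high probability. We compensate by an induction on scales.

Take $\eta'$ from Lemma 8 with $\eta=c_D$. Let $\Omega_n$ be the event that $[W]_{p_0,I}\le\eta'/2$ whenever $|I|\le1/n$. For large $n$, the drift also contributes at most $\eta'/2$ on these intervals. Thus $\ell(X)\ge-c_D$ on $\Omega_n$.

Suppose $\omega(s,t)\le c_D/2$. Let $G_{s,t}$ be the whole probability space if $t-s\le1/n$. Otherwise put
$$G_{s,t}=\Omega_n\cap\big\{[W]_{p_0,[s,t]}+[\bar W]_{p_0,[s,t]}\le c_D/2\big\}.$$
Scaling, Fernique's theorem and a union bound for $\Omega_n$ give
$$P(G_{s,t}^c)\le C\exp\big(-c(t-s)^{-2H}\big).$$

On $G_{s,t}$, the last bound of (3.2) holds along $X$, and (4.3) holds with $N=[W-\bar W]_{p_0,[s,t]}$. Therefore
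$$\big(E_s|f_t(X_t)-f_t(\bar X_t)|^2\big)^{1/2}\le C\beta_t\Big((t-s)^{H\alpha}+(E_s1_{G_{s,t}^c})^{1/2}\Big).\tag{4.6}$$

Choose $\theta>0$ with $1+\theta<2\min(H,\gamma)$. For large $j$, set
$$m_j=2^{j(1+\theta)},\qquad A_j=\sup_{\omega(s,t)\le2^{-j}}\big\|\|J_{s\to\cdot}\|_{p,[s,t]}\big\|_{L^{m_j}}.$$
Let $\omega(I)\le2^{-j}$ and $J=J_{\min I\to\cdot}$. Splitting $I$ at its clock midpoint and using Cauchy–Schwarz gives
$$\big\|\|J\|_{p,I}\big\|_{L^{2^\theta m_j}}\le CA_{j+1}^2.$$

Let $\bar m_j=m_j/(1-2^{-\theta})$ be the complementary Hölder exponent. For $[s,t]\subset I$ we have $m_j\le(t-s)^{-1-\theta}$. As $1+\theta<2H$, it follows that
$$P(G^c_{s,t})^{1/\bar m_j}\le C(t-s).$$
Define $R$ as in Section 4.2. Identity (4.5) still holds. Combining it with (2.1), (4.6), (4.1) and Hölder's inequality gives
$$\|E_sR_{s,t}\|_{L^{m_j}}\le CA_{j+1}^2\rho(s,t).$$

On $G_I$ we have $\|J\|_{p,I}\le C_0(1+[R]_{p_0,I})$, with $C_0\ge1$. Use Lemma 6 there, and Hölder's inequality on $G_I^c$, to obtain
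$$A_j\le C_0+C\big(\sqrt{m_j}\,2^{-j\gamma}+2^{-j}\big)A_{j+1}^2.$$
The coefficient tends to zero, since $1+\theta<2\gamma$. Hence there is $j_0$, independent of $n$ and $f$, such that $A_{j+1}\le2C_0$ implies $A_j\le2C_0$ for $j\ge j_0$. For fixed $n$ and $f$ we have $A_j\to1$. Downward induction gives $A_j\le2C_0$ for all $j\ge j_0$.

Finally, the full propagator is a product of at most $C2^j$ such factors. Choose $j$ with $m_j\ge C2^jm$ and apply Hölder's inequality.

### 4.4 Case (d)

Identity (4.5) is unavailable, since the noise does not act directly on $M^\pm$. Let $F$ be a regular field whose components include those of $f$, and put $A=\int_{s_0}^\cdot\nabla F_r(X_r)\,dr$. Let $\Lambda=\Lambda(\delta)$ be the least constant such that
$$|E_sA_{s,t}|\le\Lambda\rho(s,t)\quad\text{a.s., whenever }\omega(s,t)\le\delta.$$
Then $\Lambda(2\delta)\le2\Lambda(\delta)$. Also $\Lambda(\delta)\to0$ as $\delta\to0$, since $\nabla F$ is bounded. We will find uniform constants $c_1,C_1>0$ with
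$$\Lambda(\delta)\delta^\gamma\le c_1\quad\Longrightarrow\quad\Lambda(\delta)\le C_1.\tag{4.7}$$
All intervals in Steps 1–3 have clock length at most $\delta$.

**Step 1: integration against $A$.** For bounded, continuous, adapted $V$,
$$\Big|E_s\int_s^tdA\,V\Big|\le C\Lambda\rho(s,t)\,E_s\|V\|_{p,[s,t]}.\tag{4.8}$$
To see this, use left Riemann sums on the partitions of Lemma 6. Consecutive sums differ by $\sum_iA_{u_i,t_{i+1}}V_{t_i,u_i}$. Conditioning each term on $\mathcal F_{u_i}$ bounds the conditional expectation of this difference by
$$\Lambda\rho(s,t)\,2^{-j/q}\,2^{j(1-1/p)}E_s[V]_p.$$
This is summable because $1/p+1/q>1$.

Let $Y$ solve the full linearized equation with a bounded adapted input $v$. This is (3.1) with $v$ replaced by $v+\iota\int\nabla f(X)\pi Y\,dr$. By (4.8) and Lemmas 6 and 7,
$$\big\|\|Y\|_p\big\|_{L^m}\le C\big\|\|v\|_{p_0}\big\|_{L^m}+C_m\Lambda\delta^\gamma\big\|\|Y\|_p\big\|_{L^m}.\tag{4.9}$$
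These estimates also hold conditionally on the initial $\sigma$-field, as one sees by multiplying $v$ by indicators. From now on, assume that $\Lambda\delta^\gamma$ is small enough to absorb the last term for $m=m_0$.

**Step 2: response to a ramp.** Fix a coordinate $j$, write $a_\pm=a^j_\pm$, and let $A^j=\int\partial_jF(X)\,dr$. For $\theta\in(0,1)$, put
$$\phi_r=\min\Big(1,\frac{r-s}{\theta(t-s)}\Big),\qquad r\in[s,t].$$
The $X$-component of the solution of (3.1) with $v=\iota\phi e_j$ is $ye_j$, where
$$y=\phi+a_+\mu^++a_-\mu^-,\qquad\dot\mu^\pm=\lambda^\pm(y-\mu^\pm),\qquad\mu^\pm_s=0.$$
The rates $\lambda^\pm\ge0$ are adapted and do not depend on the ramp. Lemma 7 gives
$$\|y\|_1+\|\mu^\pm\|_1+\int_s^t\lambda^\pm|y-\mu^\pm|\,dr\le C.\tag{4.10}$$

For $h=\phi e_j$, Step 1 gives $E_s\|\partial_hX-ye_j\|_p\le C\Lambda\delta^\gamma$. Integrate (4.4) in time and apply (4.8) to this error. With $\Theta=1+\Lambda^2\delta^\gamma$, we obtain
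$$\Big|E_s\int_s^ty\,dA^j\Big|\le C\theta^{-1}\Theta\,\rho(s,t).\tag{4.11}$$

**Step 3: induction over the constraints.** For $S\subset\{+,-\}$ and a scalar adapted $V$, bounded with bounded derivative, define
$$|V|_S=\|V\|_{1,[s,t]}+\sum_{\sigma\in S}\int_s^t\lambda^\sigma|V|\,dr.$$
We claim that for every $\eta>0$ there is a uniform constant $C_\eta$ with
$$\Big|E_s\int_s^tV\,dA^j\Big|\le(\eta\Lambda+C_\eta\Theta)\,\rho(s,t)\,E_s|V|_S.\tag{4.12}$$

Use downward induction on $S$. Divide $[s,t]$ into $N$ intervals $I_i=[s_i,s_{i+1}]$ of equal Euclidean length, so that $\rho(I_i)\le N^{-\varepsilon}\rho(s,t)$. On each $I_i$, construct $\phi,y,\mu^\pm$ as in Step 2. With $c_S=1-\sum_{\sigma\notin S}a_\sigma$, we have the identity
$$V=V(1-\phi)+c_SV_{s_i}y+\Big[c_S(V-V_{s_i})y-\sum_{\sigma\in S}a_\sigma V\mu^\sigma\Big]+\sum_{\sigma\notin S}a_\sigma V(y-\mu^\sigma).$$
We bound the contribution of each term, summed over $i$, in units of $\rho(s,t)E_s|V|_S$.

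- The first is supported on an initial fraction $\theta$ of $I_i$. By (4.8) it contributes at most $CN\theta^\varepsilon\Lambda$.
- The second contributes at most $CN\theta^{-1}\Theta$, by (4.11).
- The bracket vanishes at $s_i$. By (4.10) and the equation for $\mu^\sigma$, its variation on $I_i$ is at most $C\int_{I_i}(|\dot V|+\sum_{\sigma\in S}\lambda^\sigma|V|)$. These integrals sum to at most $|V|_S$. By (4.8) the bracket contributes at most $CN^{-\varepsilon}\Lambda$.
- The last sum is empty if $S=\{+,-\}$. Otherwise (4.10) gives $|V(y-\mu^\sigma)|_{S\cup\{\sigma\}}\le C|V|_S$ on $I_i$. By induction it contributes at most $CN(\eta'\Lambda+C_{\eta'}\Theta)$, for any $\eta'>0$.

Choosing first $N$ large, then $\theta$ and $\eta'$ small, proves (4.12).

**Step 4: conclusion.** Take $S=\emptyset$ and $V=1$, and sum over $j$. For small $\eta$ we get
$$\Lambda\le\tfrac14\Lambda+C(1+\Lambda^2\delta^\gamma),$$
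which proves (4.7).

Choose $\delta_1$ with $2C_1\delta_1^\gamma\le c_1$. We have $\Lambda(2^{-k}\delta_1)\le C_1$ for large $k$. Doubling and (4.7) propagate this to $\Lambda(\delta_1)\le C_1$.

For any $m$, we can now absorb the last term of (4.9) on intervals of uniformly small clock length, and iterate. Together with Lemma 6, this gives, on the whole time interval,
$$\big\|\|Y\|_p\big\|_{L^m}\le C\big\|\|v\|_{p_0}\big\|_{L^m},\qquad\big\|[A]_{p_0}\big\|_{L^m}\le C\qquad(m\ge m_0).\tag{4.13}$$
Taking $v$ constant completes the proof of Proposition 9. ∎

## 5. Proof of Theorem 1

Let $\beta_t=1+\|f_t\|_{C^\alpha}+\|\tilde f_t\|_{C^\alpha}$. Let $f^n_t$ be a spatial mollification of $f_t$ at scale $1/n$, multiplied by $1_{\{\beta_t\le n\}}$. Then $f^n$ is regular and $f^n\to f$ in $L^1_tL^\infty_x$. Let $\Phi^n$ be the flow (4.2) with drift $f^n$.

**Uniqueness.** We adapt Shaposhnikov's flow argument [Sh]. Choose $m$ so large that
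$$\frac{1-3d/m}{1-\alpha}>1+\frac2m.$$
Let $\mathcal P_j$ divide $[0,1]$ into $2^j$ intervals of equal clock length. Let $O$ be the whole state space, or $\{\ell>-c_D/2\}$ in case (c). Put
$$\Xi_n=\sum_j4^{-j}\sum_{s\in\mathcal P_j}\int_Oe^{-|z|}\sup_t|\nabla\Phi^n_{s\to t}(z)|^m\,dz.$$
By Proposition 9 and Fatou's lemma, $\liminf_n\Xi_n<\infty$ almost surely. Fix such a sample, with $[W]_{p_0}<\infty$ in case (c), and a subsequence on which $\Xi_n$ is bounded.

By Morrey's inequality,
$$\sup_t|\Phi^n_{s\to t}(z)-\Phi^n_{s\to t}(z')|\le C4^{j/m}|z-z'|^{1-3d/m}\tag{5.1}$$
for $s\in\mathcal P_j$, $z$ in a bounded set of admissible states, and $z'$ close to $z$.

Let $Z$ be the state path of any solution, from any initial point. For an interval $[u,v]$ of $\mathcal P_j$, put
$$e_n=\sup_{t\in[u,v]}|\Phi^n_{u\to t}(Z_u)-Z_t|.$$
For large $j$, Lemmas 7 and 8 give $e_n\le o(1)+Ce_n^\alpha\int_u^v\beta$ as $n\to\infty$. Hence $\limsup_ne_n\le C2^{-j/(1-\alpha)}$.

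Telescope $\Phi^n_{s\to t}(Z_s)$ over $s\in\mathcal P_j\cap[0,t]$. The flow property and (5.1) give
$$\limsup_n\sup_t|Z_t-\Phi^n_{0\to t}(Z_0)|\le C\,2^{j(1+2/m)}\,2^{-j(1-3d/m)/(1-\alpha)}.$$
The right side tends to zero as $j\to\infty$. Thus $Z$ is determined by $Z_0$.

**Existence and adaptedness.** The paths $\int f^n(X^n)\,dr$ have derivatives bounded by $\beta$. They are therefore relatively compact in the supremum norm and, by interpolation, in $p_0$-variation. By Lemma 8 and dominated convergence, each limit point yields a solution. By uniqueness, the whole sequence $X^n$ converges almost surely. Its limit is adapted.

**Stability.** Interpolate linearly between $f^n$ and $\tilde f^n$, with parameter $\theta\in[0,1]$. Join the initial states by an admissible path $z_0^\theta$ of length at most $C|x-\tilde x|$. With $\psi=\tilde f^n-f^n$,
$$\partial_\theta z^\theta_t=J_{0\to t}\,\partial_\theta z_0^\theta+\int_0^tJ_{r\to t}\,\iota\psi_r(X_r^\theta)\,dr.$$
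Proposition 9, Minkowski's inequality and Fatou's lemma give (1.2).

In case (d), write $\psi=\Psi-\operatorname{div}\nabla\Psi$ with $\Psi=(1-\Delta)^{-1}\psi$. Then $\|\Psi_t\|_{C^{\alpha+1}}\le C\|\psi_t\|_{C^{\alpha-1}}$. If $\psi\ne0$, include $\nabla\Psi/\|\psi\|_{L^q_tC^{\alpha-1}_x}$ among the components of $F$ in Section 4.4. This increases $\|\beta\|_{L^q}$ by a bounded amount. The second bound of (4.13) gives
$$\Big\|\Big[\int_0^\cdot\psi_r(X_r^\theta)\,dr\Big]_{p_0}\Big\|_{L^m}\le C\|\psi\|_{L^q_tC^{\alpha-1}_x}.$$
The first bound of (4.13), applied to $Y=\partial_\theta z^\theta$, finishes the proof. ∎

## 6. Proof of Theorem 2

Decreasing $\alpha$ if necessary, assume $\alpha<1$ and $\alpha\ne0$. Condition (1.1) says that
$$\gamma_0:=1-H(1-\alpha)>\max(H,\tfrac12).$$
In this section, choose $\max(H,\frac12)<\kappa<\gamma<\gamma_0$. Then choose $H'<H$ close to $H$, and $\tau$, such that
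$$\gamma_0-H+H'>\gamma,\qquad\max(\tfrac12,\,1+H-\gamma_0)<\tau<\min(1,\,\gamma_0+H').$$
Sums over $I'\subsetneq I$ run over dyadic subintervals.

### 6.1 The Skorokhod problem

Under (A) and (B), every continuous $\xi$ with $\xi_0\in\bar D$ has a unique reflection $\Gamma(\xi)=X=\xi+K$, with $K$ of bounded variation. The map $\Gamma$ is continuous in the supremum norm [Sa]. Condition (A) gives
$$(y-y')\cdot\nu\le\frac{|y-y'|^2}{2r_0},\qquad y\in\partial D,\ y'\in\bar D,\ \nu\in\mathcal N_y.\tag{6.1}$$

There are constants $c,C$ such that
$$\operatorname{osc}_I\xi\le c\quad\Longrightarrow\quad[K]_{1,I}\le C\operatorname{osc}_I\xi.\tag{6.2}$$
Indeed, put $s=\min I$, $o=\operatorname{osc}_I\xi$ and $k_r=[K]_{1,[s,r]}$. While $k_r+o<\delta_0/2$, condition (B) and (6.1) give
$$c_0^2k_r^2\le|K_{s,r}|^2=2\int_s^r(X_{s,u}-\xi_{s,u})\cdot dK_u\le\Big(\frac{(k_r+o)^2}{r_0}+2o\Big)k_r.$$
For small $o$, continuity forces $k_r\le3o/c_0^2$.

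### 6.2 Averaging

The next lemma is a dyadic variant of [GM, Theorem 3.1]. It rests on sewing with random controls, as in [ABLM].

**Lemma 10.** Let $\zeta<0$, $\sigma=1+H\zeta>\max(H,\frac12)$, $\sigma'<\sigma$ and $L>0$. Let $\psi$ be bounded with bounded space derivatives, and let $\theta$ be continuous and adapted. Then, for all dyadic $I$ and $|y|\le L$,
$$\Big|\int_I\psi_r(W_r+\theta_r+y)\,dr\Big|\le\|\psi\|_{L^\infty_tC^\zeta_x}\Big(\Xi|I|^{\sigma'}+C\sum_{I'\subsetneq I}|I'|^{\sigma-H}|\theta_{I'}|\Big).$$
All moments of the random variable $\Xi$ are bounded independently of $\psi$ and $\theta$.

*Proof.* Normalize $\|\psi\|_{L^\infty_tC^\zeta_x}=1$, and put $a(s,t)=E_s\int_s^t\psi_r(W_r+\theta_s+y)\,dr$. Its dyadic Riemann sums converge in probability to the desired integral, uniformly in $y$. If $u$ is the midpoint of $[s,t]$, then $a(s,u)+a(u,t)-a(s,t)$ equals
$$(E_u-E_s)\int_u^t\psi_r(W_r+\theta_s+y)\,dr+E_u\int_u^t\big(\psi_r(W_r+\theta_u+y)-\psi_r(W_r+\theta_s+y)\big)\,dr.$$

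Given $\mathcal F_u$, the variable $W_r$ is Gaussian with variance $c(r-u)^{2H}$. Heat kernel estimates bound the second term by $C(t-s)^{\sigma-H}|\theta_{s,u}|$.

The first term is a martingale difference. For small $\eta>0$, its $C^\eta$ norm in $y$ is at most $C(t-s)^{\sigma-\eta H}$. Apply the martingale inequality and Kolmogorov's criterion in $y$, with $m$ large. The supremum over $|y|\le L$ of the sum of these terms at level $j$ in $I$ has $L^m$ norm at most
$$C2^{j/2}(2^{-j}|I|)^{\sigma-\eta H}.$$
Choose $\eta$ with $\sigma-\eta H>\max(\frac12,\sigma')$. Summing over $j$ and taking a union bound over dyadic $I$ produces $\Xi$. ∎

Let $f^n$ be the heat regularization of $f$ at time $4^{-n}$. Apply Lemma 10 with $\theta=0$ to $f^{n+1}-f^n$ and its gradient, with $\zeta$ slightly below $\alpha-1$. Their $C^\zeta$ norms decay geometrically. Hence
$$T^Wf^n(t,y)=\int_0^tf^n_r(W_r+y)\,dr$$
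converges almost surely in $C^\gamma_tC^1_{y,\mathrm{loc}}$, to a limit $T^Wf$.

As in [GM], a *solution* is a continuous path $Y$ such that $Y-W$ has finite $p$-variation for some $p<2$ and
$$Y=\Gamma(x+W+\varphi),\qquad\varphi=\int_0^\cdot T^Wf(dr,Y_r-W_r).$$
The integral is a nonlinear Young integral. Young's estimate shows that
$$\varphi-\int_0^\cdot f^n_r(Y_r)\,dr\longrightarrow0\quad\text{in }C^\gamma_t.\tag{6.3}$$
In particular, for $\alpha>0$ this is the classical notion of solution.

### 6.3 A priori bounds

Let $X^n=x+W+\varphi^n+K^n$ solve (R) with drift $f^n$. This solution exists and is unique by Schauder's theorem, (6.1) and Gronwall's lemma, and it is adapted. For dyadic $h$, let $N_n(h)$ count the dyadic intervals of length $h$ during which $X^n$ comes within distance $h^H$ of $\partial D$.

**Lemma 11.** There are random variables $\mathcal E_n$, with $\sup_nE\mathcal E_n<\infty$, such that for all dyadic $I$ and $h$,
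$$|\varphi^n_I|\le\mathcal E_n|I|^\tau,\qquad[K^n]_{1,I}\le\mathcal E_n|I|^{H'},\tag{6.4}$$
$$\sup_{|y|\le1}\Big|\int_I\nabla f^n_r(X^n_r+y)\,dr\Big|\le\mathcal E_n|I|^\gamma,\qquad N_n(h)\le\mathcal E_nh^{-\kappa}.\tag{6.5}$$

*Proof.* We first prove (6.4) with constants whose moments of every order are bounded in $n$. For $\alpha>0$, this follows from (6.2) and the boundedness of $f$.

For $\alpha<0$, apply Lemma 10 with $\psi=f^n$, $\zeta=\alpha$, $\sigma'=\tau$ and $\theta=X^n-W$. Absorb the norm of $f$ into $\Xi$, and enlarge $\Xi$ to dominate $1+\|W\|_{C^{H'}}$. We claim that
$$|\varphi^n_I|\le2\Xi|I|^\tau\qquad\text{for }|I|\le c\,\Xi^{-1/H'}.$$
This holds at very small scales because $\varphi^n$ is Lipschitz. Suppose it holds at all scales below $h=|I|$. Chaining and (6.2) give $[K^n]_{1,I}\le C\Xi h^{H'}$. Lemma 10 then gives
$$|\varphi^n_I|\le\Xi h^\tau+C\Xi\big(h^{\gamma_0+H'}+h^{\gamma_0+\tau}\big)\le2\Xi h^\tau,$$
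provided $c$ is small. Subdividing longer intervals proves (6.4), with a constant polynomial in $\Xi$.

The first bound in (6.5) follows from (6.4) and Lemma 10 with $\psi=\nabla f^n$ and $\zeta=\alpha-1$. The series converges because $\gamma_0>H$ and $\gamma_0-H+\tau>1$.

It remains to bound $N_n(h)$, and we may assume $h$ small. For $i\ge1$, let $I_i=[ih,(i+1)h]$, $s=(i-1)h$ and $\xi_r=X^n_s+W_{s,r}$. Define
$$G_i=\{\exists r\in I_i:\operatorname{dist}(\xi_r,\partial D)\le3h^H\},\qquad G_i'=\{\exists r\in I_i:\operatorname{dist}(\xi_r,\bar D)\ge2h^H\}.$$

By the exterior ball condition, a point within $3h^H$ of $\partial D$ is moved to distance at least $2h^H$ from $\bar D$ by one of the $2d$ translations $\pm10\sqrt d\,h^He_j$. Realize each translation on $I_i$ by shifting $W$ linearly during $[s,s+h]$. This leaves $X^n_s$ unchanged. By Lemma 5, the corresponding shift of $B$ has Cameron–Martin norm at most $C$. The Cameron–Martin theorem and Hölder's inequality give, for every $\eta\in(0,1)$,
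$$P(G_i)\le C_\eta P(G_i')^{1-\eta}.$$

Since $\tau>H$, outside an event of probability at most $Ch$, the oscillation of $\varphi^n$ on every interval of length $2h$ is at most $h^H$. Outside this event:

- $G_i'$ implies $[K^n]_{1,[s,s+2h]}\ge h^H$;
- if $I_i$ is counted by $N_n(h)$, then $G_i$ occurs or $[K^n]_{1,[s,s+2h]}\ge h^H$.

At most $2h^{-H}[K^n]_{1,[0,1]}$ indices satisfy this last inequality. Thus $\sum_iP(G_i')\le Ch^{-H}$, and Hölder's inequality yields $EN_n(h)\le C_\eta h^{-H-\eta}$. Take $\eta<\kappa-H$. Then $\sum_hh^\kappa N_n(h)$, summed over dyadic $h$, has bounded expectation. ∎

### 6.4 Convergence to every solution

Fix a sample for which $T^Wf^n$ converges, and any subsequence on which $\mathcal E_n$ is bounded. Such a subsequence exists almost surely, by Fatou's lemma.

By (6.4), the paths $X^n-W$ are equicontinuous and bounded in $1/\tau$-variation. By continuity of $\Gamma$ and of the Young integral, every limit point of $X^n$ is a solution.

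Let $Y$ be any solution, with reflection term $K$. We show that $Z=Y-X^n$ tends to zero. Constants may now depend on the sample and on $Y$, but not on $n$. Write
$$Z=R+e^n+K-K^n,\qquad R=\int_0^\cdot\Psi_r(Z_r)\,dr,\qquad\Psi_r(y)=f^n_r(X^n_r+y)-f^n_r(X^n_r).$$
By (6.3), $\epsilon_n:=\|e^n\|_{C^\gamma}\to0$.

Let $I_0$ be a dyadic interval of small length $h_0$, and suppose that $Z_{\min I_0}\to0$. By equicontinuity, $S:=\|Z\|_{\infty,I_0}\le1$ for large $n$. Put
$$V=\sup_{h\le h_0}h^\kappa\sum_{I\subset I_0,\ |I|=h}|Z_I|,$$
where $h$ and $I$ are dyadic. This is finite because $\kappa+\gamma>1$.

Telescoping dyadic Riemann sums and using (6.5) gives
$$|R_I|\le CS|I|^\gamma+C\sum_{I'\subsetneq I}|I'|^\gamma|Z_{I'}|.\tag{6.6}$$
Consequently $\sum_{|I|=h}|R_I|\le CSh^{\gamma-1}+CVh^{\gamma-\kappa}$.

We treat the reflection terms in two regimes.

- If $S\le h^H$, both $K$ and $K^n$ are constant on all but $N_n(h)$ intervals of length $h$. On each remaining interval, $|Z_I|\le2S$.
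- If $S>h^H$, then $\sum_I|K_I-K^n_I|\le C\le CSh^{-\kappa}$.

Together these estimates give $V\le C(S+\epsilon_n)+Ch_0^\gamma V$. Hence $V\le C(S+\epsilon_n)$ for small $h_0$.

On $|y|\le S$, the map $y\mapsto y\cdot\int_I\Psi_r(y)\,dr$ is bounded by $CS^2|I|^\gamma$ and has Lipschitz constant at most $CS|I|^\gamma$. The argument for (6.6) therefore gives
$$\Big|\int_IZ\cdot dR\Big|\le CS(S+\epsilon_n)|I|^{\gamma-\kappa}.$$
By binary expansion, the same bound holds on every initial segment of $I_0$, with $h_0$ in place of $|I|$.

Now apply the chain rule to $|Z|^2$. Use (6.1) for the reflection terms, and Young's estimate for $\int Z\cdot de^n$. We obtain
$$S^2\le|Z_{\min I_0}|^2+C\big(h_0^{\gamma-\kappa}+[K]_{1,I_0}+[K^n]_{1,I_0}\big)S^2+C\epsilon_n.$$
For small $h_0$, independent of $n$ and $I_0$, the middle term can be absorbed. Thus $S\to0$. Iterating over the dyadic intervals of length $h_0$ shows that $X^n\to Y$ uniformly. This proves uniqueness.

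The convergence holds along every subsequence on which $\mathcal E_n$ is bounded. Therefore, for each $L$,
$$1_{\{\mathcal E_n\le L\}}\|X^n-Y\|_\infty\to0\quad\text{almost surely}.$$
Since $(\mathcal E_n)$ is tight, $X^n$ converges in probability to the unique solution, which is therefore adapted. ∎

## 7. Proof of Proposition 4

(1) For the equation without reflection, [GG, §1.3] gives a drift in the first range with solutions that separate immediately. Truncating it away from the starting point does not affect this.

In the second range, [HCR] gives a drift on $\mathbb R^2$ for which, almost surely, there is more than one solution on every interval $[0,\epsilon]$. It extends trivially to $d\ge2$.

Start these examples at an interior point of $D$. Their solutions solve (R) until they reach the boundary, and can be continued by Schauder's theorem.

(2) Take $D=(0,\infty)\times\mathbb R$ and $x=0$. Let $\psi\ge0$ be smooth and compactly supported, with $\psi=1$ on $[0,1]$. For $0<\delta\le1$, put
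$$f^\delta(y)=\big(0,\ \delta^\alpha\psi(y_1/\delta)\big).$$
Then $\|f^\delta\|_{C^\alpha}\le C$. Since $\psi$ has a bounded primitive, $f^\delta/\delta$ is the derivative of a function bounded in $C^\alpha$. Hence $\|f^\delta\|_{C^{\alpha-1}}\le C\delta$.

The solutions with drifts $f^\delta$ and $0$ share the first coordinate $X^1_t=W^1_t-\min_{r\le t}W^1_r$. At time $1$, their second coordinates differ by at least
$$\delta^\alpha\int_0^11_{\{X^1_t\le\delta\}}\,dt.$$

Choose $H'<H$ with $\alpha<2-1/H'$. Almost surely $\min_{[0,1/2]}W^1<0$. So, for small $\delta$ and a random $c>0$, the path $W^1$ reaches at least $c/\delta$ of the levels $-j\delta$ before time $\frac12$.

After each first passage, Hölder continuity gives an interval of length $c\delta^{1/H'}$ on which $W^1$ oscillates by less than $\delta$. These intervals are disjoint, and $X^1\le\delta$ on each of them.

The difference of the two solutions, divided by $\|f^\delta\|_{C^{\alpha-1}}$, is therefore at least a positive random multiple of $\delta^{\alpha-2+1/H'}$. This tends to infinity almost surely as $\delta\to0$. By Fatou's lemma, no $L^m$ stability estimate in the $C^{\alpha-1}$ norm can hold. ∎
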